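\documentclass[letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\OO}{{\rm O}}
\newcommand{\Ad}{{\rm Ad}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title{\Large\bf A classical computation of the Petersson norms of Borcherds theta lifts to $\OO(1,8n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the Petersson norm of the lift of a level one Hecke--Maass cusp form to $\OO(1,8n+1)$ from the mean square of its Fourier coefficients. The proof is short and needs neither the Siegel--Weil formula nor local zeta integrals. It shows that the formula of Marshall, Narita and Pitale has to be multiplied by an explicit polynomial in the spectral parameter. Their sup-norm theorem remains true, and we prove it with better exponents.
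\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the lifting $f\mapsto F_f$ of Li, Narita and Pitale \cite{LNP}. Its input is a Maass cusp form $f$ for $\SL_2(\Z)$ and an even unimodular lattice $L$ of rank $N=8n$. Its output is a cusp form on $\OO(1,N+1)$, whose Fourier coefficients are divisor sums of those of $f$ (see Section \ref{lift-sec}). Throughout, Petersson norms are taken with respect to invariant measures of total mass one.

\subsection*{Petersson norm of the lift}

Marshall, Narita and Pitale \cite{MNP} approach $\|F_f\|$ by the doubling method of Rallis \cite{Ra}, which Bruinier and Funke \cite{BF} had used for the Kudla--Millson lift. They adelize the theta kernel, apply the Siegel--Weil formula on $\Sp_4$, factor the resulting integral, and compute its archimedean factor. We give a direct proof of the following exact formula, under the hypotheses of their main theorem.

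\begin{theorem}\label{norm-thm}
Let $L$ be an even unimodular lattice of rank $N$, and let $f$ be a Hecke--Maass cusp form for $\SL_2(\Z)$ with Laplace eigenvalue $\frac{r^2+1}4$. Write $L(s,f,\Ad)$ for the finite part of its adjoint $L$-function. Then
\[
\|F_f\|^2=\frac{L(\frac N2,f,\Ad)}{\zeta(\frac N2+1)\zeta(N)}
\left(\frac{\pi^{1-\frac N2}\,\Gamma(\frac N2)}{96\,\Gamma(N)}\,
\Big|\Gamma\Big(\frac N4+\frac{ir}2\Big)\Big|^2P_N(r)\right)\|f\|^2,
\]
where $P_N(r)=\prod_{j=1}^{N/4}\big(r^2+(2j-1)^2\big)$.
\end{theorem}

This is not the formula printed in \cite[Theorem 1.1]{MNP}, where the large bracket reads
\begin{equation}\label{printed}
2^{1-\frac N2}\pi^2\,\Gamma\Big(\frac N4+\frac12\Big)^{-2}\,\Big|\Gamma\Big(\frac N4+\frac{ir}2\Big)\Big|^2 .
\end{equation}
A change of Haar measures alters the constant, but cannot remove $P_N(r)$. Thus \emph{the printed formula is incorrect, and Theorem \ref{norm-thm} is its corrected form}. Remark \ref{error-rem} locates the faulty step, and Remark \ref{check-rem} refutes (\ref{printed}) without using Theorem \ref{norm-thm}. Since $P_N(r)>0$, the deduction of injectivity in \cite[Corollary 4.5]{MNP} is unaffected.

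The idea of the proof is to use one Parseval formula twice. In dimension $N+1$ it expresses $\|F_f\|^2$ as the mean square of the Fourier coefficients of $F_f$. We open the square and replace the representation numbers of $L$ by their singular series. By the same formula in dimension $2$, each resulting term is an inner product $\langle f\circ\gamma,f\rangle$, where $\gamma$ is an integral matrix of square determinant. This is a multiple of $\|f\|^2$ given by a Hecke eigenvalue, and the eigenvalues sum to the adjoint $L$-value. All we need to know about $F_f$ is its definition and the fact that it is a cusp form. No bound towards the Ramanujan conjecture is required.

Reading a Petersson norm off a residue is the method of Rankin and Selberg. It was applied to the Saito--Kurokawa lift by Kohnen and Skoruppa \cite{KS}, and to the Ikeda lift by Katsurada and Kawamura \cite{KK}. In another setting, Li \cite{Li} also used Fourier expansions in place of the Siegel--Weil formula. What we add is the term-by-term evaluation just described, which makes it unnecessary to determine the Rankin--Selberg series of $F_f$ itself.

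\subsection*{Bounds on the sup-norm of the lift}

The norm formula is used in \cite[Theorem 1.2]{MNP} to bound $\|F_f\|_\infty/\|F_f\|$ by powers of the Laplace eigenvalue $\Lambda=r^2+N^2/4$ of $F_f$. The exponents there are $\frac N8+\frac1{12}-\epsilon$ from below and $\frac N4+\frac{N(1+2\theta)}{8(N+1+2\theta)}+\epsilon$ from above, with $\theta=7/64$. Once $P_N(r)$ is restored, the argument given for the lower bound yields only $\frac1{12}-\epsilon$. We therefore supply a new proof, which improves both exponents.

\begin{theorem}\label{sup-thm}
For $f\ne0$ as in Theorem \ref{norm-thm} and every $\epsilon>0$,
\[
\Lambda^{\frac{N-1}4-\epsilon}\ll_{L,\epsilon}\frac{\|F_f\|_\infty}{\|F_f\|}\ll_{L,\epsilon}\Lambda^{\frac N4+\epsilon}.
\]
\end{theorem}

The lower bound comes from the value at one fixed point, as was hoped for in \cite[Remark 1]{MNP}. Large point values of theta lifts were discovered by Rudnick and Sarnak \cite{RS}. Brumley and Marshall \cite{BM} obtained the exponent $\frac{N-1}4$ for sequences of forms on compact quotients by a counting argument.

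\subsection*{Outline of the paper}

Section \ref{forms-sec} proves the Parseval formula, defines the lift, and recalls two classical facts. Section \ref{norm-sec} proves Theorem \ref{norm-thm}. Section \ref{sup-sec}, which is not needed for the norm formula, proves Theorem \ref{sup-thm}.

\section{Classical automorphic forms}\label{forms-sec}

\subsection{Hyperbolic spaces and a Parseval formula}

Let $H_n=\{(x,y):x\in\R^n,\ y>0\}$, with metric $(|dx|^2+dy^2)/y^2$. Let $\Gamma$ be a discrete group of isometries of finite covolume that contains the translations by a full lattice $M\subset\R^n$, with dual lattice $M^\sharp$. We give $X=\Gamma\backslash H_n$ its invariant probability measure, so that inner products are unchanged on passing to a subgroup of finite index. Write $e(x)=e^{2\pi ix}$. For $\nu\in\R$ we have \cite[6.576.4]{GR}
\begin{equation}\label{Gn}
G_n(\nu):=\int_0^\infty K_{i\nu}(2\pi y)^2y^{n-1}dy
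=\frac{\Gamma(\frac n2)^2\,|\Gamma(\frac n2+i\nu)|^2}{8\pi^n\,\Gamma(n)}.
\end{equation}
The next lemma is the usual Rankin--Selberg residue formula, an averaged form of the equidistribution of closed horospheres (cf.~\cite{Sa}). We include a proof for completeness.

\begin{lemma}\label{parseval}
Let $\phi_1,\phi_2$ be bounded smooth functions on $X$ with Fourier expansions
\[
\phi_j(x,y)=\sum_{0\ne\xi\in M^\sharp}\alpha_j(\xi)\,y^{n/2}K_{i\nu}(2\pi|\xi|y)\,e(\xi\cdot x).
\]
Then
\[
\langle\phi_1,\phi_2\rangle=G_n(\nu)\lim_{s\to0^+}s\sum_{\xi\neq0}\frac{\alpha_1(\xi)\overline{\alpha_2(\xi)}}{|\xi|^{n+s}},
\]
and the series converges absolutely for $s>0$.
\end{lemma}

\begin{proof}
For a bounded function $\phi$ on $X$, let $\phi^0(y)$ be the mean of $\phi(x,y)$ over $\R^n/M$. For $0<s\le1$ put $m_s(\phi)=s\int_0^1\phi^0(y)y^{s-1}dy$. We claim that $m_s(\phi)\to\int_X\phi$ as $s\to0$. Unfolding gives $m_s(\phi)=\int_X\phi E_s$, where, for a constant $C$,
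\[
E_s(z)=Cs\sum_{\gamma\in M\backslash\Gamma,\ y(\gamma z)\le1}y(\gamma z)^{n+s}.
\]

The $E_s$ are uniformly bounded. Indeed, fix a horoball $B=\{y>Y\}$ whose distinct $\Gamma$-translates are disjoint; $M$ has finite index in its stabilizer. If $y(\gamma z)\ge e^{-j}$, then $\gamma^{-1}B$ contains a unit ball within distance $j+O(1)$ of $z$. By comparing volumes, there are $O(e^{nj})$ such cosets $M\gamma$. Hence $E_s\ll s\sum_{j\ge0}e^{-js}\ll1$.

Let $E$ be any weak limit point of the $E_s$ in $L^2(X)$ as $s\to0$. For $\chi\in C_c^\infty(X)$ we have $(\Delta\chi)^0=yh'(y)$, where $h=(y\partial_y-n)\chi^0$ is bounded because $\chi$ and its gradient are. Integration by parts gives $m_s(\Delta\chi)=O(s)$. So $E$ is a square-integrable harmonic function on the complete space $X$, and is therefore constant. Since $m_s(1)=1$, we get $E=1$, which proves the claim.

Now take $\phi=\phi_1\overline{\phi_2}$. As $\phi^0$ decays exponentially when $y\to\infty$, extending the integral in $m_s(\phi)$ to $(0,\infty)$ changes it by $O(s)$. By Parseval's identity on $\R^n/M$, the extended expression equals
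\[
s\sum_{\xi\ne0}\frac{\alpha_1(\xi)\overline{\alpha_2(\xi)}}{|\xi|^{n+s}}\int_0^\infty K_{i\nu}(2\pi y)^2y^{n+s-1}dy.
\]
Absolute convergence follows from positivity when $\phi_1=\phi_2$, and from Cauchy--Schwarz in general. Letting $s\to0$ finishes the proof.
\end{proof}

\subsection{Maass forms and the lifting}\label{lift-sec}

Put $k=N/2$, so that $4\mid k$. Let $L=\Z^N$ have the positive definite even unimodular Gram matrix $S$. We give $\R^N$ the Euclidean norm $|x|^2=\frac12{}^txSx$, so that ${}^t\lambda Sx=2\lambda\cdot x$. The orthogonal group $\Gamma_S$ of the form $x_0x_1-|x|^2$ on $\Z^2\oplus L$ acts on $H_N$ with finite covolume, and contains the translations by $L$.

Let $f$ be as in Theorem \ref{norm-thm}; then $r$ is real. With $a(n)=|n|^{1/2}c(n)$, write
\[
f(x+iy)=\sum_{n\ne0}c(n)W_{0,\frac{ir}2}(4\pi|n|y)e(nx)
=\sum_{n\ne0}2a(n)\,y^{1/2}K_{\frac{ir}2}(2\pi|n|y)e(nx).
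\]
By multiplicity one, $a(-n)=\eta\,a(n)$ for a sign $\eta=\pm1$. As in \cite{LNP,MNP}, the lift is defined by
\begin{align}
F_f(x,y)&=\sum_{0\ne\lambda\in L}A(\lambda)\,y^kK_{ir}(4\pi|\lambda|y)\,e(2\lambda\cdot x),\label{F-def}\\
A(\lambda)&=|\lambda|\sum_{d\,:\,\lambda\in dL}d^{k-2}c\Big(-\frac{|\lambda|^2}{d^2}\Big)
=\sum_{d\,:\,\lambda\in dL}d^{k-1}a\Big(-\frac{|\lambda|^2}{d^2}\Big),\label{A-def}
\end{align}
where $d$ runs over positive integers. By \cite[Theorem 3.1]{LNP}, $F_f$ is a cusp form for $\Gamma_S$. In particular it is bounded.

\subsection{Representation numbers and Hecke operators}

Let $R_L(n)$ be the number of $\lambda\in L$ with $|\lambda|^2=n$. The theta series of $L$ is the Eisenstein series of weight $k$ plus a cusp form. Hence \cite[Chapter VII, \S6.6]{Se}
\begin{equation}\label{RL}
R_L(n)=\frac{(2\pi)^k}{\Gamma(k)}\,n^{k-1}\mathfrak S(n)+O_L(n^{k/2}),
\end{equation}
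where
\[
\mathfrak S(n)=\frac{\sigma_{1-k}(|n|)}{\zeta(k)}=\sum_{q\ge1}q^{-k}\sum_{b\in(\Z/q)^\times}e\Big(\frac{bn}q\Big).
\]
The last equality is Ramanujan's expansion of the divisor function.

Let $D_m$ be the set of integral $2\times2$ matrices of determinant $m^2$ whose entries have no common factor. It is a single $\SL_2(\Z)$-double coset, and $\SL_2(\Z)\backslash D_m$ has $m\psi(m)$ elements, where $\psi(m)=m\prod_{p\mid m}(1+1/p)$ \cite[Chapter 3]{Sh}. Put
\[
T_m^*f=\frac1m\sum_{\gamma\in\SL_2(\Z)\backslash D_m}f\circ\gamma .
\]
Let $\mu(n)$ be the eigenvalue of $f$ under the Hecke operator $T(n)$, normalized so that $a(n)=\mu(n)a(1)$. Sorting matrices by the greatest common divisor of their entries gives $T(n^2)=\sum_{dm=n}d^{-1}T_m^*$. Thus $T_m^*f=\mu^*(m)f$ for certain numbers $\mu^*(m)$, and
\begin{equation}\label{adjoint}
\sum_{m\ge1}\frac{\mu^*(m)}{m^k}=\frac1{\zeta(k+1)}\sum_{n\ge1}\frac{\mu(n^2)}{n^k}
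=\frac{L(k,f,\Ad)}{\zeta(k+1)\zeta(2k)}.
\end{equation}
The trivial bound $|\mu^*(m)|\le\psi(m)$ gives absolute convergence. Finally, $\langle f\circ\gamma,f\rangle$ depends only on the double coset of $\gamma$. Averaging over $\SL_2(\Z)\backslash D_m$ therefore yields
\begin{equation}\label{hecke}
\langle f\circ\gamma,f\rangle=\frac{\mu^*(m)}{\psi(m)}\|f\|^2\qquad(\gamma\in D_m).
\end{equation}

\section{Petersson norm of the theta lifting}\label{norm-sec}

In this section $0<s\le1$, and implied constants depend only on $f$ and $L$.

\subsection{The computation on the upper half plane}

Lemma \ref{parseval} shows that $s\sum_{n\ne0}|a(n)|^2|n|^{-1-s}\ll1$. Keeping only the multiples of $u^2$, or of $v^2$, and applying Cauchy--Schwarz, we get
\begin{equation}\label{dominate}
s\sum_{n\ne0}\frac{|a(nu^2)a(nv^2)|}{|n|^{1+s}}\ll(uv)^{1+s}
\end{equation}
for all positive integers $u,v$. Define
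\[
Z_s(u,v,x)=s\sum_{n\ne0}\frac{a(nu^2)\overline{a(nv^2)}\,e(nx)}{|n|^{1+s}}.
\]

\begin{proposition}\label{key}
Suppose that $(u,v)=(b,q)=1$, and put $m=quv$. Then
\[
\lim_{s\to0^+}Z_s\Big(u,v,\frac bq\Big)=\frac{2uv}{|\Gamma(\frac{1+ir}2)|^2}\,\frac{\mu^*(m)}{\psi(m)}\,\|f\|^2 .
\]
\end{proposition}

\begin{proof}
The coprimality conditions show that
\[
\gamma=\begin{bmatrix}qv^2&b\\0&qu^2\end{bmatrix}
\]
lies in $D_m$. Both $f\circ\gamma$ and $f$ are bounded and invariant under $\SL_2(\Z)\cap\gamma^{-1}\SL_2(\Z)\gamma$. In the notation of Lemma \ref{parseval}, the coefficient of $f\circ\gamma$ at the frequency $lv^2/u^2$ is $2(v/u)a(l)e(lb/qu^2)$. This frequency is an integer exactly when $l=nu^2$ with $n\in\Z$, and it then equals $nv^2$. So the lemma gives
\[
\langle f\circ\gamma,f\rangle=\frac{4G_1(r/2)}{uv}\lim_{s\to0^+}Z_s\Big(u,v,\frac bq\Big).
\]
By (\ref{Gn}), $4G_1(r/2)=\frac12|\Gamma(\frac{1+ir}2)|^2$. Now use (\ref{hecke}).
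\end{proof}

\subsection{Proof of Theorem \ref{norm-thm}}

Apply Lemma \ref{parseval} to (\ref{F-def}), with $\xi=2\lambda$ and with $2s$ in place of $s$. This gives
\begin{equation}\label{step1}
\|F_f\|^2=2^{1-N}G_N(r)\lim_{s\to0^+}sD(s),\qquad
D(s)=\sum_{0\ne\lambda\in L}\frac{|A(\lambda)|^2}{|\lambda|^{2k+2s}} .
\end{equation}
Expand $A(\lambda)\overline{A(\lambda)}$ by (\ref{A-def}), and write the two divisors as $tv$ and $tu$ with $(u,v)=1$. Then $\lambda=tuv\lambda'$, where $\lambda'$ runs over all nonzero vectors of $L$. Summing over $t$ and putting $n=|\lambda'|^2$, we find
\[
D(s)=\zeta(2+2s)\sum_{(u,v)=1}\frac1{(uv)^{k+1+2s}}\sum_{n\ge1}\frac{R_L(n)\,a(nu^2)\overline{a(nv^2)}}{n^{k+s}} .
\]
The rearrangement is justified by (\ref{dominate}), since $R_L(n)\ll n^{k-1}$.

Insert (\ref{RL}). As $k\ge4$, the case $s=1$ of (\ref{dominate}) shows that the error term contributes $O(\sum_{u,v}(uv)^{1-k})=O(1)$ to $D(s)$. In the main term, $\mathfrak S(n)a(nu^2)\overline{a(nv^2)}$ is even in $n$. Therefore
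\[
sD(s)=\frac{(2\pi)^k\zeta(2+2s)}{2\,\Gamma(k)}\sum_{(u,v)=1}\ \sum_{q\ge1}\ \sum_{b\in(\Z/q)^\times}\frac{Z_s(u,v,b/q)}{q^k(uv)^{k+1+2s}}+O(s).
\]
By (\ref{dominate}) each summand is $O((quv)^{-k})$, uniformly in $s$. We may thus pass to the limit term by term. With $\varphi$ denoting Euler's function, Proposition \ref{key} gives
\[
\lim_{s\to0^+}sD(s)=\frac{(2\pi)^k\zeta(2)\,\|f\|^2}{\Gamma(k)\,|\Gamma(\frac{1+ir}2)|^2}\sum_{m\ge1}\frac{\mu^*(m)}{m^k\psi(m)}\sum_{\substack{quv=m\\(u,v)=1}}\varphi(q).
\]
The inner sum is multiplicative in $m$, and at $m=p^j>1$ it is
\[
\varphi(p^j)+2\sum_{0\le l<j}\varphi(p^l)=p^j+p^{j-1}.
\]
So it equals $\psi(m)$, and the series over $m$ is (\ref{adjoint}). Substituting in (\ref{step1}) and using (\ref{Gn}), we obtain
\[
\|F_f\|^2=\frac{\zeta(2)\,\Gamma(k)}{4(2\pi)^k\,\Gamma(2k)}\,
\frac{|\Gamma(k+ir)|^2}{|\Gamma(\frac{1+ir}2)|^2}\,
\frac{L(k,f,\Ad)}{\zeta(k+1)\zeta(2k)}\,\|f\|^2 .
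\]
The duplication formula and the relation $\Gamma(z+1)=z\Gamma(z)$ give
\begin{align*}
|\Gamma(k+ir)|^2&=\frac{2^{2k-2}}\pi\Big|\Gamma\Big(\frac{k+ir}2\Big)\Gamma\Big(\frac{k+1+ir}2\Big)\Big|^2\\
&=\frac{2^{k-2}}\pi\Big|\Gamma\Big(\frac{k+ir}2\Big)\Gamma\Big(\frac{1+ir}2\Big)\Big|^2P_N(r).
\end{align*}
Since $\zeta(2)=\pi^2/6$, this proves Theorem \ref{norm-thm}.\qed

\begin{remark}\label{error-rem}
The factor (\ref{printed}) rests on \cite[Proposition 4.2]{MNP}, which asserts that the archimedean section on $\Sp_4(\R)$ is spherical. Its proof uses that the doubled Schwartz function $\phi_\infty(x)\phi_\infty(x')$ is invariant under rotations of the pair $(x,x')$. This holds for the Gaussian factor. But $\phi_\infty$ also contains a polynomial of degree $N/2$ in the coordinate $x_1$. The leading term $(x_1x_1')^{N/2}$ of the doubled polynomial is not rotation invariant.
\end{remark}

\section{Sup-norm bounds for the lifts}\label{sup-sec}

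Implied constants are now independent of $f$. We normalize $a(-1)=1$, so that $a(-n)=\mu(n)$ for $n\ge1$. We may assume that $r$ is large and positive, since the finitely many other eigenforms have nonzero bounded lifts. We shall use the estimates
\begin{equation}\label{IHL}
\|f\|^2=r^{o(1)}e^{-\pi r/2},\qquad\sum_{n\le X}\mu(n)^2\ll_\epsilon r^\epsilon X
\end{equation}
of Iwaniec \cite{Iw1,Iw2} and Hoffstein--Lockhart \cite{HL}. We also use
\begin{equation}\label{bessel}
e^{\pi r/2}K_{ir}(t)\ll
\begin{cases}(1+|t^2-r^2|)^{-1/4}&1\ll t\le2r,\\ e^{-t/5}&t>2r.\end{cases}
\end{equation}
The first line follows from Balogh's uniform asymptotic expansion \cite{Ba}, and the second from $|K_{ir}(t)|\le K_0(t)\ll e^{-t}$. Finally, the Satake parameters of $f$ at $p$ have modulus at most $p^{1/2}$. The Euler products then show that $L(k,f,\Ad)\asymp1$, and that $|L(s,f)|\asymp1$ for ${\rm Re}(s)\ge2$.

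\subsection{Estimates using the Fourier expansion}

\begin{lemma}\label{sum-lem}
Fix $\beta\ge k/2$ and $y_0>0$. For $y\ge y_0$,
\[
\sum_{d,n\ge1}d^{k-1}n^\beta\big|\mu(n)K_{ir}(4\pi dy\sqrt n)\big|\ll_\epsilon e^{-\pi r/2}\,r^{2\beta+\frac32+\epsilon}\,y^{-2\beta-1}.
\]
\end{lemma}

\begin{proof}
Put $w=4\pi dy\gg1$ and $X=(2r/w)^2$. Then
\[
\sum_{n\le X}(1+|w^2n-r^2|)^{-1/2}\ll1+X^{1/2}\ll r.
\]
By Cauchy--Schwarz, (\ref{IHL}) and (\ref{bessel}),
\[
e^{\pi r/2}\sum_{n\le X}n^\beta|\mu(n)K_{ir}(w\sqrt n)|\ll r^{\frac12+\epsilon}X^{\beta+\frac12}\ll r^{2\beta+\frac32+\epsilon}w^{-2\beta-1}.
\]
Since $\mu(n)\ll n$, the terms $n>X$ add $\ll\sum_{n\ge1}n^{\beta+1}e^{-w\sqrt n/5}\ll w^{-2\beta-1}$. The remaining sum $\sum_dd^{k-2-2\beta}$ converges.
\end{proof}

Next we evaluate $F_f$ at $(x,y)=(0,1)$. We use that the Mellin transform of such a lift is a Rankin--Selberg convolution, a feature exploited in \cite{DI} for the Saito--Kurokawa lift.

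\begin{proposition}\label{point}
For large $r$ we have $|F_f(0,1)|\asymp r^{N-1}e^{-\pi r/2}$.
\end{proposition}

\begin{proof}
By (\ref{F-def}) and (\ref{A-def}),
\[
F_f(0,1)=\sum_{d,n\ge1}d^{k-1}R_L(n)\mu(n)K_{ir}(4\pi d\sqrt n).
\]
By Lemma \ref{sum-lem} with $\beta=k/2$, the error term in (\ref{RL}) contributes $O(r^{k+\frac32+\epsilon}e^{-\pi r/2})$. This is negligible because $k\ge4$. The main term is a fixed positive multiple of
\begin{align*}
I&=\sum_{d,n\ge1}d^{k-1}\sigma_{k-1}(n)\mu(n)K_{ir}(4\pi d\sqrt n)\\
&=\frac1{4\pi i}\int_{{\rm Re}(s)=k+1}g(s)L(s,f)L(s-k+1,f)\,ds,
\end{align*}
where $g(s)=(2\pi)^{-2s}\Gamma(s+\frac{ir}2)\Gamma(s-\frac{ir}2)$. Here we used Mellin inversion for $K_{ir}$, and the identity
\[
\zeta(2s-k+1)\sum_{n\ge1}\sigma_{k-1}(n)\mu(n)n^{-s}=L(s,f)L(s-k+1,f),
\]
which follows from the Hecke relations.

The function $L(s,f)$ is entire and of polynomial growth in vertical strips. Its functional equation, in asymmetric form, is
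\[
L(1-s,f)=2\big(\cos\pi s+\eta\cosh\tfrac{\pi r}2\big)g(s)L(s,f).
\]
Move the contour to $s=k/2+it$; no poles are crossed. On this line $s-k+1=1-\bar s$, and $\cos\pi\bar s=\cosh\pi t$ because $4\mid k$. As the $\mu(n)$ are real,
\[
I=\frac1{2\pi}\int_\R\big|g(\tfrac k2+it)L(\tfrac k2+it,f)\big|^2\big(\cosh\pi t+\eta\cosh\tfrac{\pi r}2\big)\,dt .
\]
By Stirling's formula the squared modulus is
\[
\asymp\big((1+|t+\tfrac r2|)(1+|t-\tfrac r2|)\big)^{k-1}e^{-\pi\max(2|t|,\,r)}.
\]
The range $|t|>r/2$ therefore contributes $O(r^{k-1}e^{-\pi r/2})$. On $|t|\le r/2$ the integrand has constant sign and is $O(r^{2k-2}e^{-\pi r/2})$, and it has exactly this order for $|t|\le r/4$. Hence $|I|\asymp r^{2k-1}e^{-\pi r/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{sup-thm}}

Theorem \ref{norm-thm}, (\ref{IHL}) and Stirling's formula give
\begin{equation}\label{size}
\|F_f\|=r^{\frac{N-1}2+o(1)}e^{-\pi r/2}.
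\end{equation}
Since $\Lambda\asymp r^2$, the lower bound follows from Proposition \ref{point}.

For the upper bound, cover $\Gamma_S\backslash H_N$ by Siegel sets $y\ge y_0$ at its finitely many cusps. At each cusp, $F_f$ has the expansion (\ref{F-def}), (\ref{A-def}) for some even unimodular lattice $L'$ of rank $N$ \cite[Sections 3.2 and 3.3]{LNP}. As $R_{L'}(n)\ll n^{k-1}$, Lemma \ref{sum-lem} with $\beta=k-1$ shows that on each Siegel set
\[
|F_f|\ll y^{1-k}r^{N-\frac12+\epsilon}e^{-\pi r/2}.
\]
Dividing by (\ref{size}) gives $\|F_f\|_\infty/\|F_f\|\ll r^{N/2+\epsilon}$.\qed

\begin{remark}\label{check-rem}
The proof of Proposition \ref{point} does not use Theorem \ref{norm-thm}. Combined with (\ref{printed}), that proposition would give $|F_f(0,1)|/\|F_f\|=r^{\frac{3N}4-\frac12+o(1)}$. For $N\ge8$ this contradicts the standard bound $O(r^{N/2})$ for the value of a normalized Laplace eigenfunction at a fixed point in dimension $N+1$.
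\end{remark}

\end{document}
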